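\documentclass[11pt, oneside]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}\def\G{\mathbb{G}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\def\Dcal{\mathcal{D}}\def\Lcal{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{P_0}{\longrightarrow}}

\title{\bf An elementary proof of the semiparametric Bernstein--von Mises theorem for reversible diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the general semiparametric Bernstein--von Mises theorem of Giordano and Ray for continuously observed periodic reversible diffusions in any dimension. The chaining, metric entropy and elliptic regularity estimates of the original argument are replaced by a single variance bound for time averages of bounded functions, applied to one Fourier mode at a time. The proof also dispenses with several smoothness hypotheses, including the requirement that the posterior concentrate on a ball of $H^{d+1+\kappa}$.
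\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a path $X^T=(X_t:0\le t\le T)$ of the diffusion
\begin{equation}\label{Eq:SDE}
    dX_t=\nabla B(X_t)dt+dW_t,\qquad X_0=x_0\in\R^d,
\end{equation}
is observed, where $W$ is a Brownian motion in $\R^d$ and the periodic potential $B$ is unknown. A prior on $B$ yields a posterior for every real-valued feature $\Psi(B)$, for instance the entropy of the invariant measure. Credible intervals for $\Psi(B)$ are justified from a frequentist viewpoint by a semiparametric Bernstein--von Mises (BvM) theorem, which says that for large $T$ this posterior is close to a normal law with an efficient centre and the optimal variance.

Giordano and Ray \cite[Theorem 1]{GR25} proved such a theorem for general priors, approximately linear functionals and all $d\ge1$, and applied it to Gaussian and Besov-Laplace priors. Earlier Bayesian theory for periodic diffusions includes the consistency results of \cite{PSvZ13} for $d=1$, the BvM theorems of Nickl and Ray \cite{NR20} for non-reversible drifts when $d\le3$, and the contraction rates of \cite{GR22} in model \eqref{Eq:SDE}.

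The main difficulty is to bound a fluctuation term in the log-likelihood uniformly over an infinite-dimensional set of potentials. In \cite{GR25}, which contains the only proof we know of, this is done with the chaining inequality of \cite{NR20}, regularity estimates for the Poisson equation, a product inequality in Sobolev spaces and the metric entropy of Sobolev balls. Further elliptic estimates are then used to identify the centre and the variance of the limit.

We show that none of these tools is needed. The fluctuation term is \emph{linear} in $B-B_0$, where $B_0$ is the true potential. After expanding $B-B_0$ in a Fourier series, the Cauchy--Schwarz inequality bounds its supremum by a weighted sum of squares that no longer involves $B$. The mean of this sum is controlled by the variance of the time average of a single bounded function, for which Doeblin's argument suffices. The same variance bound gives the centre and the variance of the limit. The resulting proof takes about two pages and yields the full theorem under weaker hypotheses.

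Each ingredient has precedents. The use of posterior Laplace transforms is due to Rivoirard and Rousseau \cite{RR12} and Castillo and Rousseau \cite{CR15}, and the likelihood algebra below is a rearrangement of that in \cite{GR25}. We apply the transform to the score at a posterior draw and then compare this score with the functional; a comparison of this kind also appears in Rosa's approach to BvM theorems by Stein's method \cite{R26}. Weighted sums of squared empirical Fourier coefficients are the basis of Gin\'e's Sobolev tests \cite{G75}, and Kloeckner \cite{K18} used Fourier expansions in place of chaining for Markov chains. Doeblin's argument can be found in \cite[Chapter 16]{MT09}. For periodic diffusions, the PDE method gives uniform results over rougher function classes than we treat, see Deo \cite{D22}. Our contribution is to show that the elementary bound is already enough for the BvM theorem.

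\paragraph{Notation.} Functions on $\T^d=\R^d/\Z^d$ are identified with periodic functions on $\R^d$. We write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle_2$ for the Lebesgue norms and inner product on $\T^d$, using the Euclidean length $|\cdot|$ for vector fields. For a probability measure $\mu$, set $\mu(f)=\int fd\mu$, $\langle f,g\rangle_\mu=\mu(f\cdot g)$ and $\|f\|_\mu^2=\mu(|f|^2)$. A dot, as in $\dot C^2$, indicates the subspace of functions with Lebesgue integral zero. Constants implied by $\lesssim$ do not depend on $T$.

For $k\in\Z^d$, let $e_k(x)=e^{2\pi ik\cdot x}$ and $w_k=1+4\pi^2|k|^2$, so that $|\nabla e_k|^2\le w_k$. The Sobolev norm of $h=\sum_kh_ke_k$ is given by $\|h\|_{H^s}^2=\sum_kw_k^s|h_k|^2$. If $s>d/2$, then $\sum_kw_k^{-s}<\infty$, and by Cauchy--Schwarz
\begin{equation}\label{Eq:embedding}
    \sum_kw_k^{1/2}|h_k|\le\Big(\sum_kw_k^{-s}\Big)^{1/2}\|h\|_{H^{s+1}}.
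\end{equation}
The Fourier series of $h\in H^{s+1}$ then converges in $C^1$, and $\|\nabla h\|_\infty\lesssim\|h\|_{H^{s+1}}$.

Finally, $d_{BL}(\nu,\nu')$ is the supremum of $|\nu(F)-\nu'(F)|$ over $F:\R\to\R$ with $\|F\|_\infty+\mathrm{Lip}(F)\le1$. It metrizes weak convergence of probability measures on $\R$ \cite[Theorem 11.3.3]{D02}.

\section{Main results}

\subsection{The periodic diffusion model and the posterior distribution}

For $B\in\dot C^2(\T^d)$, let $P_B$ be the law of the solution to \eqref{Eq:SDE}. Taken modulo $\Z^d$, this solution is a Markov process on $\T^d$ with invariant probability density $\mu_B=e^{2B}/\int_{\T^d}e^{2B}$, see \cite[pp.~45--47]{BGL14}. By Girsanov's theorem, the law of $X^T$ has density $e^{\ell_T(B)}$ relative to that of a Brownian motion with the same starting point, where
\begin{align}
    \ell_T(B)&=\int_0^T\nabla B(X_t)\cdot dX_t-\frac12\int_0^T|\nabla B(X_t)|^2dt\label{Eq:likelihood}\\
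    &=B(X_T)-B(X_0)-\frac12\int_0^T\big(\Delta B+|\nabla B|^2\big)(X_t)dt.\label{Eq:pathwise}
\end{align}
The second line is It\^o's formula, which provides a version of the stochastic integral that is linear and continuous in $B\in C^2$. For a fixed $\gamma\in C^1$ and $a\in\R$, we define $\ell_T(B+a\gamma)$ by \eqref{Eq:likelihood} and linearity of the stochastic integral. Since $X_t$ has a Lebesgue density for $t>0$, changing a function on a null set almost surely leaves its integrals along the path unchanged. Elements of $L^\infty$ will thus be represented by Borel functions bounded everywhere by their norm.

A prior $\Pi=\Pi_T$ on $\dot C^2(\T^d)$ gives the posterior $d\Pi(B|X^T)\propto e^{\ell_T(B)}d\Pi(B)$. We study it when the data come from a fixed $B_0\in\dot C^2(\T^d)$, and write $P_0$, $E_0$ and $\mu_0$ for the corresponding law, expectation and invariant measure. The density $\mu_0$ is bounded and bounded away from zero. For bounded Borel $f:\T^d\to\C$, set
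$$
    \G_T[f]=\frac1{\sqrt T}\int_0^T\big(f(X_t)-\mu_0(f)\big)dt.
$$

\subsection{The general semiparametric Bernstein--von Mises theorem}

Consider a measurable functional $\Psi:\dot C^2(\T^d)\to\R$, written as
\begin{equation}\label{Eq:expansion}
    \Psi(B)=\Psi(B_0)+\langle\psi,B-B_0\rangle_2+r(B,B_0)
\end{equation}
for some $\psi\in\dot L^2(\T^d)$. By the Poincar\'e inequality, $\|\nabla h\|_{\mu_0}$ is an equivalent Hilbert norm on $\dot H^1$. The Riesz representation theorem therefore gives a unique $\psi_L\in\dot H^1$ with
\begin{equation}\label{Eq:Riesz}
    \langle\psi,h\rangle_2=\langle\nabla\psi_L,\nabla h\rangle_{\mu_0}\qquad\text{for all }h\in\dot H^1.
\end{equation}
In terms of the operator $A_{\mu_0}h=\nabla\cdot(\mu_0\nabla h)$, this says that $\psi_L=-A_{\mu_0}^{-1}\psi$ in the weak sense. The efficient variance is
$$
    \sigma^2=\|\nabla\psi_L\|_{\mu_0}^2=\|\nabla A_{\mu_0}^{-1}\psi\|_{\mu_0}^2,
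$$
and a centring $\hat\Psi_T$ is called efficient if
\begin{equation}\label{Eq:efficient}
    \sqrt T\big(\hat\Psi_T-\Psi(B_0)\big)=\frac1{\sqrt T}\int_0^T\nabla\psi_L(X_t)\cdot dW_t+\rho_T,\qquad\rho_T\toP0.
\end{equation}
The hypotheses below force $\nabla\psi_L\in L^\infty$, so that this integral is well defined.

\begin{definition}
The semiparametric BvM holds for $\Psi$ if, whenever $\hat\Psi_T$ satisfies \eqref{Eq:efficient}, the posterior law $\Lcal_T$ of $\sqrt T(\Psi(B)-\hat\Psi_T)$ satisfies $d_{BL}(\Lcal_T,N(0,\sigma^2))\toP0$ as $T\to\infty$.
\end{definition}

\begin{theorem}[Semiparametric Bernstein--von Mises]\label{thm:BvM}
Let $B_0\in\dot C^2(\T^d)$, let $\Pi=\Pi_T$ be a prior on $\dot C^2(\T^d)$, and let $\Psi$ satisfy \eqref{Eq:expansion} with $\psi\in\dot L^2(\T^d)$. Fix $\kappa,M>0$, exponents $1\le p\le2\le q\le\infty$ with $1/p+1/q=1$, and $\eps_T,\zeta_T,\xi_T\to0$ with $\sqrt T\eps_T\to\infty$. Suppose that $\Dcal_T\subseteq\dot C^2(\T^d)$ are measurable sets with $\Pi(\Dcal_T|X^T)\toP1$, all of whose elements satisfy
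\begin{equation}\label{Eq:D_T}
    \|\nabla B-\nabla B_0\|_p\le M\eps_T,\qquad\|B-B_0\|_{H^{d/2+1+\kappa}}\le\zeta_T,\qquad|r(B,B_0)|\le\xi_T/\sqrt T.
\end{equation}
Suppose also that $\gamma_T\in\dot C^1(\T^d)$ are non-random functions with
\begin{equation}\label{Eq:gamma_T}
    \|\nabla\gamma_T\|_\infty=O(1),\qquad\|\nabla\psi_L-\nabla\gamma_T\|_q=o\big(1/(\sqrt T\eps_T)\big),
\end{equation}
and that, for each $u$ in some neighbourhood of zero,
\begin{equation}\label{Eq:shift}
    \frac{\int_{\Dcal_T}e^{\ell_T(B-u\gamma_T/\sqrt T)}d\Pi(B)}{\int_{\Dcal_T}e^{\ell_T(B)}d\Pi(B)}\toP1.
\end{equation}
Under these conditions, the semiparametric BvM holds for $\Psi$.
\end{theorem}

The next two remarks explain why this contains Theorem 1 of \cite{GR25}.

\begin{remark}[Regularity hypotheses]
The theorem in \cite{GR25} assumes in addition that $B_0\in C^{(d/2+1+\kappa)\vee2}$, that $\psi\in H^t$ for some $t>(d/2-1)_+$, and that $\|B\|_{H^{d+1+\kappa}}\le M$ on $\Dcal_T$. In place of the first condition in \eqref{Eq:gamma_T} it requires $\|\gamma_T\|_{H^{d/2+1+\kappa}}=O(1)$, which is stronger by \eqref{Eq:embedding}. It states the second condition in the full $W^{1,q}$-norm, which dominates the $L^q$-norm of the gradient.
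\end{remark}

\begin{remark}[Sign of the representor]
In \cite{GR25}, $\psi_L$ and $\hat\Psi_T$ are also introduced through \eqref{Eq:Riesz} and \eqref{Eq:efficient}, but $\psi_L$ is then written as $A_{\mu_0}^{-1}\psi$, without the minus sign produced by integration by parts. This affects neither $\sigma^2$ nor the hypotheses: if $\gamma_T$ approximates $A_{\mu_0}^{-1}\psi$ as assumed there, then $-\gamma_T$ satisfies \eqref{Eq:gamma_T}, and also \eqref{Eq:shift} upon replacing $u$ by $-u$. The centring, however, must be read with $\psi_L$ as in \eqref{Eq:Riesz}. The opposite sign would translate $\Lcal_T$ by $2T^{-1/2}\int_0^T\nabla\psi_L(X_t)\cdot dW_t$, which is asymptotically $N(0,4\sigma^2)$ and hence not negligible unless $\psi=0$.
\end{remark}

\section{Discussion}

The proof uses the ergodicity of $X$ only through the inequality $E_0|\G_T[f]|^2\lesssim\|f\|_\infty^2$ of Lemma \ref{Lem:variance}. Since no derivative of $f$ appears on the right, we never have to estimate the smoothness of a product or of $\psi_L$. This is why Lemmas 4 and 5 of \cite{GR25}, and the elliptic estimates behind them, reduce to the single display \eqref{Eq:two_limits} below. The uniform bound in Lemma 3 of \cite{GR25} is replaced by Lemma \ref{Lem:uniform}. The $H^{d+1+\kappa}$-bound served there to make an entropy integral converge, and it disappears together with that integral.

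We have treated the general theorem only. Theorems 2 and 3 of \cite{GR25}, on Gaussian and Besov-Laplace priors, are obtained there by checking its hypotheses, and we do not revisit those verifications. They rely on the contraction rates of \cite{GR22} to construct $\Dcal_T$ and on elliptic regularity to construct $\gamma_T$. In particular, although Theorem \ref{thm:BvM} has no explicit smoothness assumption on $\psi$, condition \eqref{Eq:gamma_T} still restricts the functional.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:BvM}: comparison with the score}

Define the rescaled functional and the negative score in the direction $\gamma_T/\sqrt T$ by
$$
    Y_T(B)=\sqrt T\big(\Psi(B)-\hat\Psi_T\big),\qquad
    Z_T(B)=\frac1{\sqrt T}\int_0^T\nabla\gamma_T(X_t)\cdot\big(\nabla B(X_t)dt-dX_t\big).
$$
We show that (i) $Z_T$ is asymptotically normal under the posterior conditioned on $\Dcal_T$, and (ii) $Y_T-Z_T$ is uniformly small on $\Dcal_T$. The three lemmas we use are proved in Section \ref{Sec:auxiliary}.

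Put $v_T=\nabla\psi_L-\nabla\gamma_T$. By \eqref{Eq:gamma_T} and $\sqrt T\eps_T\to\infty$, we have $\|v_T\|_{\mu_0}\lesssim\|v_T\|_q\to0$. Thus $\nabla\psi_L$ is an almost everywhere limit of a subsequence of the uniformly bounded fields $\nabla\gamma_T$, so that $\nabla\psi_L\in L^\infty$ and $\|v_T\|_\infty=O(1)$. By Lemma \ref{Lem:variance}, the time averages of $|\nabla\gamma_T|^2$ and $|v_T|^2$ are within $O(T^{-1/2})$, in $L^2(P_0)$, of their $\mu_0$-means. These means tend to $\sigma^2$ and $0$, respectively. Using It\^o's isometry for the second limit, we obtain
\begin{equation}\label{Eq:two_limits}
    V_T:=\frac1T\int_0^T|\nabla\gamma_T(X_t)|^2dt\toP\sigma^2,\qquad
    N_T:=\frac1{\sqrt T}\int_0^Tv_T(X_t)\cdot dW_t\toP0.
\end{equation}

(i) Since $\Pi(\Dcal_T|X^T)\toP1$, we have $\Pi(\Dcal_T)>0$ for large $T$. Let $\nu_T$ be the law of $Z_T(B)$ when $B$ is drawn from the posterior conditioned on $\Dcal_T$. Expanding the square in \eqref{Eq:likelihood} gives the exact identity
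$$
    \ell_T(B-u\gamma_T/\sqrt T)=\ell_T(B)+uZ_T(B)-u^2V_T/2.
$$
The ratio in \eqref{Eq:shift} therefore equals $e^{-u^2V_T/2}\int e^{uz}d\nu_T(z)$. By \eqref{Eq:shift} and \eqref{Eq:two_limits}, $\int e^{uz}d\nu_T(z)\toP e^{u^2\sigma^2/2}$ for each $u$ near zero, and Lemma \ref{Lem:Laplace} yields $d_{BL}(\nu_T,N(0,\sigma^2))\toP0$.

(ii) Let $B\in\Dcal_T$ and $h=B-B_0$. From \eqref{Eq:expansion}--\eqref{Eq:efficient}, and from $dX_t=\nabla B_0(X_t)dt+dW_t$,
\begin{align*}
    Y_T(B)&=\sqrt T\langle\nabla\psi_L,\nabla h\rangle_{\mu_0}-\frac1{\sqrt T}\int_0^T\nabla\psi_L(X_t)\cdot dW_t+\sqrt T\,r(B,B_0)-\rho_T,\\
    Z_T(B)&=\sqrt T\langle\nabla\gamma_T,\nabla h\rangle_{\mu_0}-\frac1{\sqrt T}\int_0^T\nabla\gamma_T(X_t)\cdot dW_t+\G_T[\nabla h\cdot\nabla\gamma_T].
\end{align*}
Subtract, and apply H\"older's inequality, \eqref{Eq:D_T} and Lemma \ref{Lem:uniform} with $s=d/2+\kappa$ and $g=\nabla\gamma_T$. This gives
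$$
    |Y_T(B)-Z_T(B)|\le\delta_T:=M\|\mu_0\|_\infty\sqrt T\eps_T\|v_T\|_q+|N_T|+\xi_T+|\rho_T|+\zeta_TR_T,
$$
where $R_T$ does not depend on $B$ and $E_0R_T^2=O(1)$. By \eqref{Eq:gamma_T} and \eqref{Eq:two_limits}, $\delta_T\toP0$.

To conclude, let $\|F\|_\infty+\mathrm{Lip}(F)\le1$. Conditioning the posterior on $\Dcal_T$ changes the mean of $F(Y_T)$ by at most $2\Pi(\Dcal_T^c|X^T)$, and replacing $Y_T$ by $Z_T$ then changes it by at most $\delta_T$. Hence
$$
    d_{BL}\big(\Lcal_T,N(0,\sigma^2)\big)\le2\Pi(\Dcal_T^c|X^T)+\delta_T+d_{BL}\big(\nu_T,N(0,\sigma^2)\big)\toP0,
$$
which proves the theorem.\qed

\subsection{Auxiliary results}\label{Sec:auxiliary}

We begin with the variance bound, which is Doeblin's classical argument.

\begin{lemma}\label{Lem:variance}
Let $B_0\in\dot C^2(\T^d)$. There is a constant $C_0=C_0(d,B_0)$ such that, for all $T>0$ and all bounded Borel $f:\T^d\to\C$,
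$$
    E_0|\G_T[f]|^2\le C_0\|f\|_\infty^2.
$$
\end{lemma}

\begin{proof}
Let $Q_t(x,dy)$ be the transition kernel of $X$ on $\T^d$ under $B_0$. By \eqref{Eq:pathwise}, the density $e^{\ell_1(B_0)}$ is bounded below by a positive constant, uniformly over paths and starting points. At time one, a Brownian motion modulo $\Z^d$ has Lebesgue density at least $(2\pi e)^{-d/2}$, whatever its starting point. As $\mu_0$ is bounded, there is thus $c\in(0,1)$ with $Q_1(x,\cdot)\ge c\mu_0$ for all $x$.

Assume that $\mu_0(f)=0$. The measure $Q_1(x,\cdot)-c\mu_0$ is non-negative with mass $1-c$, so $\|Q_1f\|_\infty\le(1-c)\|f\|_\infty$. By invariance $\mu_0(Q_1f)=0$, and iterating gives $\|Q_tf\|_\infty\le(1-c)^{\lfloor t\rfloor}\|f\|_\infty$. The Markov property now yields
\begin{align*}
    E_0|\G_T[f]|^2&=\frac2T\,\mathrm{Re}\int_0^T\int_s^TE_0\big[\overline{f(X_s)}\,Q_{t-s}f(X_s)\big]dt\,ds\\
    &\le2\|f\|_\infty^2\int_0^\infty(1-c)^{\lfloor t\rfloor}dt=\frac2c\|f\|_\infty^2.
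\end{align*}
Centring a general $f$ leaves $\G_T[f]$ unchanged and at most doubles $\|f\|_\infty$, so we may take $C_0=8/c$.
\end{proof}

Linearity turns this bound for one function into a bound over a whole Sobolev ball.

\begin{lemma}\label{Lem:uniform}
Let $s>d/2$, $T>0$, and let $g:\T^d\to\R^d$ be non-random, bounded and Borel. There is a random variable $R_T\ge0$ with $E_0R_T^2\le C_0\|g\|_\infty^2\sum_kw_k^{-s}$ such that
$$
    |\G_T[\nabla h\cdot g]|\le R_T\|h\|_{H^{s+1}}\qquad\text{simultaneously for all }h\in H^{s+1}(\T^d).
$$
\end{lemma}

\begin{proof}
Set
$$
    R_T^2=\sum_{k\in\Z^d}w_k^{-s-1}\big|\G_T[\nabla e_k\cdot g]\big|^2.
$$
Since $\|\nabla e_k\cdot g\|_\infty^2\le w_k\|g\|_\infty^2$, the bound on $E_0R_T^2$ follows by applying Lemma \ref{Lem:variance} to each term. By \eqref{Eq:embedding}, the series $\nabla h\cdot g=\sum_kh_k\nabla e_k\cdot g$ converges uniformly, so it can be integrated term by term, both along any path and against $\mu_0$. By Cauchy--Schwarz,
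\[
    |\G_T[\nabla h\cdot g]|=\Big|\sum_kh_k\G_T[\nabla e_k\cdot g]\Big|\le\Big(\sum_kw_k^{s+1}|h_k|^2\Big)^{1/2}R_T.\qedhere
\]
\end{proof}

The last lemma is the standard continuity theorem for random Laplace transforms (cf.~Lemma 1 in the supplement to \cite{CR15}). We recall how it follows from Curtiss' theorem \cite{C42}: if the Laplace transforms of probability measures $\nu_n,\nu$ on $\R$ are finite on a common neighbourhood of zero, and those of $\nu_n$ converge pointwise there to that of $\nu$, then $\nu_n\to\nu$ weakly.

\begin{lemma}\label{Lem:Laplace}
Let $\nu_T$ be random probability measures on $\R$, and let $\sigma\ge0$ and $a>0$. If $\int e^{uz}d\nu_T(z)\toP e^{u^2\sigma^2/2}$ for each $|u|<a$, then $d_{BL}(\nu_T,N(0,\sigma^2))\toP0$.
\end{lemma}

\begin{proof}
By a diagonal argument, any sequence $T_n\to\infty$ has a subsequence along which, almost surely, the transforms converge at every rational $|u|<a$. Being convex in $u$, they are then eventually finite on $[-a/2,a/2]$ and converge at every point of this interval. By Curtiss' theorem, $d_{BL}(\nu_T,N(0,\sigma^2))\to0$ almost surely along the subsequence. As $(T_n)$ was arbitrary, convergence in probability follows.
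\end{proof}

\end{document}
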